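\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Vc}{V_{\mathrm{core}}}
\newcommand{\Vo}{V_{\mathrm{out}}}

\title{Robust Learning of Bayesian Networks\\ with Rare Parental Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

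\begin{document}
\maketitle

\begin{abstract}
We study how to learn a binary Bayesian network on a known graph, in total variation distance, when an adversary replaces an $\eps$-fraction of the samples. The algorithms of Cheng, Diakonikolas, Kane and Stewart and of Cheng and Lin need all conditional probabilities to be bounded away from $0$ and $1$, and all parental configurations to be more likely than $\eps$. We obtain nearly-linear error in polynomial time with neither assumption for two classes of graphs. The error is $O(\eps\log(1/\eps))$ for bounded treewidth, and $\eps\,\poly\log(1/\eps)$ for bounded depth and in-degree. Both results are cases of one theorem for general graphs, which needs no balance and allows arbitrarily rare configurations in a ``core'' of either type. We also prove a Statistical Query lower bound: even for trees, the error $\eps\log(1/\eps)$ cannot be improved by any fixed iterated logarithm of $1/\eps$.
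\end{abstract}

\section{Introduction}

A Bayesian network with a known graph is easy to learn from clean data, since it suffices to count how often each variable equals $1$ under each setting of its parents. If a small fraction of the data is corrupted, the error of this estimator grows with the number of variables. Cheng, Diakonikolas, Kane and Stewart~\cite{CDKS18} gave the first efficient estimator without this defect.

Their theorem makes two assumptions on the unknown parameters. Every conditional probability must lie in $[c,1-c]$, and every setting of the parents of every node must have probability at least $\alpha\gg\eps$. These assumptions exclude deterministic dependencies, and they exclude any network in which a rare event has consequences. Rare configurations cannot simply be ignored. In a large network a typical sample may contain many of them, although the adversary can erase all the evidence about any one.

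\begin{question}\label{q}
Can a Bayesian network on a known graph be learned efficiently, to total variation error nearly linear in $\eps$, without any assumption on its parameters?
\end{question}

We answer this question affirmatively for graphs of bounded treewidth and for graphs of bounded depth and in-degree. We do not settle it for all graphs.

\subsection{Formal Setting and Our Results}

We use the same corruption model as~\cite{DKKLMS16,CDKS18}.

\begin{definition}[$\eps$-Corrupted Samples]
Points $x^1,\dots,x^N$ are $\eps$-corrupted samples from $P$ if they arise from $N$ independent samples of $P$ after an adversary, who sees $P$ and the samples, changes at most $\eps N$ of them.
\end{definition}

\paragraph{Bayesian Networks.}
Let $G$ be a directed acyclic graph on $[d]$. A \emph{parental configuration}, or \emph{cell}, $k$ consists of a node $i$ and an assignment to its parents. A Bayes net $P$ on $G$ is given by a table $(p_k)$. The bits are drawn in topological order, and $x_i=1$ with probability $p_k$ when cell $k$ of node $i$ occurs. We write $m$ for the number of cells. The \emph{moral graph} joins each node to its parents, and joins any two parents of a node. The treewidth of $G$ means that of its moral graph.

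\begin{definition}[Core]
A \emph{core} is a set $U\subseteq[d]$ that contains the parents of all its members. We consider two types.
\begin{itemize}
\item[(W)] $U$ has \emph{width} $\omega$ if it comes with an ordering, not necessarily topological, such that in each prefix at most $\omega$ nodes have a neighbor outside the prefix in the moral graph of $G[U]$. In this case we put $n=m+2^\omega d$ and $a=1$.
\item[(A)] $U$ has \emph{ancestry} $a\ge1$ if each of its nodes has at most $a$ ancestors. In this case we put $n=m+2^ad$.
\end{itemize}
\end{definition}

\paragraph{Our Results.}
Throughout, constants are absolute in case (W) and depend only on $a$ in case (A). This includes the degrees of the polynomials in running times. We write $X\lesssim Y$ for $X=O(Y)$.

\begin{theorem}[Main]\label{thm:main}
Let $0<\eps,\tau<1/2$ and let $C$ be a large constant. Let $P$ be a Bayes net on $G$, and let $U$ be a core of type (W) or (A). Assume that the parental configurations of the nodes outside $U$ have probability at least $\alpha\ge C\eps$. Given $G,U,\eps,\alpha,\tau$ and $N\ge Cn\log(n/(\eps\tau))/\eps^2$ $\eps$-corrupted samples from $P$, we can compute in time $\poly(N)$ a Bayes net $Q$ with at most $n$ parameters such that, with probability at least $1-\tau$,
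\[
\dtv(P,Q)\lesssim \eps\log^a(1/\eps)+\eps\sqrt{\log(1/\eps)/\alpha}\;.
\]
The graph of $Q$ may differ from $G$ inside $U$. We can require it to equal $G$ at the cost of a factor $O(\log(1/\eps))$ in the error.
\end{theorem}

If $U=[d]$, there is no assumption on $P$ and we may take $\alpha=1$. For a graph of treewidth $t\ge1$, recursing on balanced separators finds an ordering of width $O(t\log d)$ in time $d^{O(t)}$. A graph of depth $h$ and in-degree $f$ has ancestry at most $f+f^2+\dots+f^h$. This gives the following.

\begin{corollary}[No Assumptions on the Parameters]
Every Bayes net on a known graph $G$ can be learned from $\eps$-corrupted samples, with probability $0.99$,
\begin{itemize}
\item[(i)] to error $O(\eps\log(1/\eps))$ in time $d^{O(t)}\poly(1/\eps)$, if $G$ has treewidth at most $t$; the constant in the error does not depend on $t$;
\item[(ii)] to error $\eps\,\poly\log(1/\eps)$ in polynomial time, from $O(d\log(d/\eps)/\eps^2)$ samples, if $G$ has bounded depth and in-degree.
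\end{itemize}
\end{corollary}

The two classes are incomparable. The first contains Markov chains and trees. The second contains two-layer networks in which each finding depends on a few rare diseases, and these can have treewidth $\Omega(d)$. When the width or the ancestry of $[d]$ is constant, the sample size is optimal up to a logarithm, because product distributions already need $\Omega(d/\eps^2)$ samples. The proof of (i) applies unchanged to undirected models of bounded treewidth, even with hard constraints.

We next show that the error in (i) is essentially the best possible for Statistical Query (SQ) algorithms. Such an algorithm has access to a distribution $\nu$ with $\dtv(\nu,P)\le\eps$, and may ask for the mean under $\nu$ of any $[-1,1]$-valued function, up to an additive tolerance. Let $\log^{(j)}$ be the $j$-times iterated logarithm.

\begin{theorem}[SQ Lower Bound for Trees]\label{thm:sq}
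For all integers $D,K\ge1$ there are $c>0$ and a sequence of values $\eps\to0$ with the following property. For each such $\eps$ there are arbitrarily large $d$ and rooted trees $G$ on $d$ nodes, such that every SQ algorithm with $d^K$ queries of tolerance $d^{-K}$ has, on some instance with graph $G$ and with probability at least $1/3$, error at least
$c\,\eps\log(1/\eps)/\log^{(D+1)}(1/\eps)$.
\end{theorem}

\paragraph{Related Work.}
Efficient robust estimation in high dimensions began with~\cite{DKKLMS16,LRV16}. For $c$-balanced networks in which \emph{all} configurations have probability at least $\alpha$, the error in~\cite{CDKS18} is $O(\eps\sqrt{\log(1/\eps)}/(\alpha c))$. Cheng and Lin~\cite{CL21} obtained $O(\eps\sqrt{\log(1/\eps)/(\alpha c)})$ in nearly-linear time, under a stronger lower bound on $\alpha$. Their setting is contained in the case $U=\emptyset$ of Theorem~\ref{thm:main}, where our bound is at least as good whenever $\alpha c\le1/\log(1/\eps)$. For constant $\alpha$ and $c$ their error is smaller by a factor $\sqrt{\log(1/\eps)}$. Both of these algorithms are much faster than ours.

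The closest result with nearly-linear error and no assumption on the parameters is for the empty graph. Arulandu, Diakonikolas, Kane and Li~\cite{ADKL25} learn any binary product distribution to error $O(\eps\log(1/\eps))$, improving the bound $O(\sqrt{\eps\log(1/\eps)})$ of~\cite{DKKLMS16}. They also rule out error $o(\eps\log(1/\eps)/\log\log(1/\eps))$ for efficient SQ algorithms, so a loss like the one above is necessary without balance. We extend their upper bound from treewidth zero to every bounded treewidth. For trees, Theorem~\ref{thm:sq} narrows the remaining gap from $\log\log(1/\eps)$ to any iterated logarithm. For homogeneous Markov chains with corrupted trajectories, Leskel\"a and Dreveton~\cite{LD25} bound the error of the empirical transition matrix in terms of stationary probabilities and spectral gaps.

\subsection{Overview of Algorithmic Techniques}

The algorithm has two steps, in the spirit of Le Cam's one-step estimator. The first finds a net $R$ whose squared Hellinger distance from $P$ is $O(\eps)$, which only gives total variation error $O(\sqrt\eps)$. It rounds a sum-of-squares relaxation in the style of~\cite{HL18,KSS18} by taking medians. The estimate can be useless on the cells that the adversary dominates, and we show that a sample from $P$ rarely visits any of them.

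At this distance, $P$ equals $(1+g^*)R$ up to $\ell_1$ error $O(\eps)$, where $g^*$ is a linear combination of the martingale features of~\cite{CDKS18}. The second step finds such a combination by convex programming. As in~\cite{ADKL25}, we enforce second-moment conditions only on statistics with light tails. We must therefore show that every error is detected by such a statistic. The natural detector normalizes each sample separately, so it is not linear. Averaging it over each cell makes it linear, but could create heavy tails. Lemma~\ref{lem:tails} shows that it does not. In case (W), the proof combines an entropy identity with the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ88}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the facts about Bayes nets that we use. Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:sq} proves Theorem~\ref{thm:sq}, and Section~\ref{sec:concl} lists open problems. Deferred proofs are in the appendices.

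\section{Technical Preliminaries}\label{sec:prelim}

We first replace $G$ by a graph $G'$ with at most $n$ cells. Number the core first and the other nodes after it, topologically. In case (W), use the given ordering of $U$, and let the parents of $i\in U$ be the set $F_i$ of nodes $j<i$ that have a neighbor $j'\ge i$ in the moral graph of $G[U]$. The law of $x_U$ factorizes over this graph, so $x_i$ is independent of $x_{<i}$ given $x_{F_i}$. In case (A), order $U$ topologically and give each core node all its ancestors as parents. In both cases $P$ is a Bayes net on $G'$. From now on, nets and cells refer to $G'$.

An \emph{entry} $e=(k,b)$ is a cell $k$ together with a value $b$ for its node. We write $e^-=k$. For a net $R$ with table $r$, we let $r_e$ be $r_k$ if $b=1$ and $1-r_k$ if $b=0$. For a cell or entry $c$, let $\chi_c$ be its indicator and $R_c=\E_R\chi_c$. A \emph{linear statistic} is a linear combination of the $\chi_e$; this includes constants. A point $x$ visits one cell $k_i$ and one entry $e_i$ of each node $i$. It \emph{hits} a set $D$ of cells if some $k_i\in D$. If two tables agree outside $D$, the total variation distance between the nets is at most the probability of hitting $D$ under either one.

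In case (W) we have $F_{i+1}\subseteq F_i\cup\{i\}$, so a core entry $e$ determines the next cell, which we call $e^+$. For the last core node, $e^+$ is a dummy cell that always occurs. Under any net, the core cells and entries $k_1,e_1,k_2,\dots$ form a Markov chain. For any function $z$ on cells and entries,
\begin{equation}\label{eq:lz}
z(e_i^+)-z(k_1)=\sum_{j\le i}\big(z(e_j)-z(e_j^-)\big)-\sum_{j\le i}\big(z(e_j)-z(e_j^+)\big).
\end{equation}
Condition a term of the first sum on the chain up to $e_j^-$, or a term of the second sum on the chain from $e_j^+$ onward. If that cell is $k$, the conditional mean under $R$ is
\begin{equation}\label{eq:drift}
R_k^{-1}\sum_{e:\,e^\pm=k}R_e\big(z(e)-z(k)\big).
\end{equation}

Let $H^2(P,R)=1-\sum_x\sqrt{P(x)R(x)}\le\dtv(P,R)$, and write $H^2(p,r)$ for Bernoulli laws. Every event $\cE$ satisfies $(\sqrt{P(\cE)}-\sqrt{R(\cE)})^2\le2H^2(P,R)$. For functions, $\|\cdot\|_q$ is the $L^q(R)$ norm; for measures, $\|\cdot\|_1$ is the $\ell_1$ norm.

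\begin{fact}\label{fact:mart}
Let $(M_i)$ be a martingale with $M_0=0$ and increments $\Delta_i$. Put $M^*=\max_i|M_i|$, $S^2=\sum_i|\Delta_i|^2$ and $V=\sum_i\E[|\Delta_i|^2\mid\text{past}]$.
\begin{itemize}
\item[(i)] If $M$ is real, then $\E M^*\lesssim\E S$ \textup{\cite{Davis70}}, and $\Pr[S>s]\le3\max_i\E|M_i|/s$ \textup{\cite{Burk73}}.
\item[(ii)] If $M$ takes values in a Euclidean space and $q\ge2$, then $\|M^*\|_q\lesssim\sqrt q\,\|\sqrt V\|_q+q\,\|\max_i|\Delta_i|\|_q$ \textup{\cite[Theorem 4.1]{Pin94}}.
\end{itemize}
\end{fact}

The next two lemmas use the structure of the core. The first is a reverse form of Doob's inequality, for conditioning on cells. In case (W), the second is the second-moment argument for Markov chains of~\cite{BPP95}.

\begin{lemma}\label{lem:tails}
Let $R$ be any net, and let $z_i\ge0$ be functions with $\sum_iz_i\le1$. Then $A=\sum_{i\in U}\E_R[z_i\mid k_i]$ satisfies $\|A\|_q\lesssim q^a$ for all integers $q\ge1$.
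\end{lemma}

\begin{lemma}\label{lem:hit}
For every net $R$ and set $D$ of core cells, there is a nonnegative combination $A$ of the $\chi_k$, $k\in D$, with $\E_RA=R(\text{hit }D)$ and $\E_RA^2\lesssim\E_RA$.
\end{lemma}

Finally, we linearize around a net $R$. For a cell $k$ of node $i$, let $f_k(x)=\chi_k(x)(x_i-r_k)$, as in~\cite{CDKS18}. Under $R$, any combination of the $f_k$ is a martingale when it is summed node by node. Define
\[
\rho(q,r)=\min\Big\{|q-r|,\ \frac{(q-r)^2}{r(1-r)}\Big\},
\]
with the convention $0/0=0$ here and below. For $r\le1/2$ we have $H^2(q,r)\ge(q-r)^2/(4(q+r))$ and $q+r\le4r(1-r)+|q-r|$. By symmetry, $\rho\le20H^2$ always.

\begin{lemma}\label{lem:lin}
Let $Q,R$ be nets on an arbitrary common graph, with $\sum_kR_k\rho(q_k,r_k)\le\delta$. Put $\gamma_k=(q_k-r_k)/(r_k(1-r_k))$ if this lies in $[-1,1]$, and $\gamma_k=0$ otherwise. Then $g=\sum_k\gamma_kf_k$ satisfies $\E_Rg^2\le\delta$ and $\|Q-(1+g)R\|_1\lesssim\delta$. Moreover, for any nets $P,R$ on that graph and any set $D$ of cells,
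\begin{equation}\label{eq:hel}
H^2(P,R)\lesssim P(\text{hit }D)+\sum_{k\notin D}P_kH^2(p_k,r_k).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:conv}
Let $P$ be as in Theorem~\ref{thm:main} and let $H^2(P,R)\le\delta\le\alpha/100$. Then $R_k\ge\alpha/2$ outside the core, and there is $g^*=\sum_k\gamma^*_kf_k$ with $|\gamma_k^*|\le1$, $\E_R(g^*)^2\lesssim\delta$ and $\|P-(1+g^*)R\|_1\lesssim\delta$.
\end{lemma}

\section{Robust Learning Algorithm}\label{sec:alg}

We keep the hypotheses of Theorem~\ref{thm:main}. We may assume that $\eps$ is below a small constant, since the theorem is trivial otherwise. Let $\lambda=\ln(1/\eps)$, and let $\nu$ be the empirical distribution of the input.

\subsection{Main Propositions and Proof of Theorem~\ref{thm:main}}

\begin{proposition}[Coarse Estimate]\label{prop:coarse}
With probability $1-\tau/3$, Algorithm~\ref{alg:coarse} returns in polynomial time a net $R$ with $H^2(P,R)\lesssim\eps$.
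\end{proposition}

\begin{proposition}[Refinement]\label{prop:refine}
Given a net $R$ with $H^2(P,R)\lesssim\eps$, which may depend on the samples, Algorithm~\ref{alg:refine} returns in polynomial time, with probability $1-\tau/3$, a net $Q$ with $\dtv(P,Q)\lesssim\eps(\lambda^a+\sqrt{\lambda/\alpha})$.
\end{proposition}

\begin{proposition}[Restoring the Graph]\label{prop:proper}
Let $P$ be any Bayes net on any graph $G$. Let $Q$ be a distribution with $\dtv(P,Q)\le\delta<1/2$, whose conditional probabilities in a topological order of $G$ can be evaluated. With $\poly(m,1/\delta,\log(1/\tau))$ time and evaluations we can find, with probability $1-\tau/3$, a Bayes net on $G$ within distance $O(\delta\log(1/\delta))$ of $P$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:coarse} and~\ref{prop:refine} give the required net $Q$ on $G'$. For the last sentence of the theorem, apply Proposition~\ref{prop:proper} with a topological order of $G$ that starts with $U$. The conditional probabilities of $Q$ are read from its table, except inside a core of type (W). There they are ratios of probabilities of partial assignments, which we compute by dynamic programming along the Markov chain.
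\end{proof}

\subsection{Algorithm {\tt Coarse-Estimate}}

Let $\Theta$ be the grid in $[0,1]$ with spacing $1/\lceil d/\eps\rceil$. Rounding the table of $P$ to $\Theta$ moves $P$ by at most $\eps$. By coupling, with probability $1-\tau/10$ the input is a set of $3\eps$-corrupted samples from the rounded net. So in this subsection we may assume that all $p_k\in\Theta$. Put $\eta=1/(100a)$.

\paragraph{The Relaxation.}
The variables are a weight $w_j$ for each sample, indicators $y_{k,\theta}$ that select a table, a proposed probability $Q_k$ for each cell, and a variable $s_{j,c}$ for each cell or entry $c$ visited by $x^j$. We set $s_{j,c}=0$ for the other $c$, and abbreviate $q_k=\sum_{\theta\in\Theta}\theta y_{k,\theta}$ and $Q_e=q_eQ_{e^-}$. For a large constant $C_1$, the constraints are as follows.
\begin{itemize}
\item[(C1)] $0\le w_j\le1$, $\ \sum_jw_j\ge(1-C_1\eps)N$, $\ 0\le Q_k\le1$, $\ y_{k,\theta}^2=y_{k,\theta}$, $\ \sum_\theta y_{k,\theta}=1$, and $y_{k,\theta}y_{k,\theta'}=0$ for $\theta\ne\theta'$.
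\item[(C2)] $s_{j,c}\ge0$, $\ \sum_js_{j,c}\le1+\eta$, and $s_{j,c}Q_c=w_j\chi_c(x^j)/N$.
\item[(C3)] Outside the core, $Q_k\le2\,\E_\nu\chi_k$. In a core of type (W), $Q_{k_1}=1$ and $Q_k=\sum_{e^+=k}Q_e$ for the later cells. In a core of type (A), $Q_k=\prod q_e$, where $e$ ranges over the at most $a$ entries that $k$ prescribes for the ancestors.
\end{itemize}

A \emph{pseudo-expectation} $\pE$ of degree $D_0$ is a linear functional on polynomials of degree at most $D_0$ with $\pE1=1$. Within that degree, it vanishes on multiples of the equations, and it is nonnegative on any square times any product of the inequalities. We take $D_0$ to be a large multiple of $a$. Below, inequalities between polynomials are derived by adding and multiplying constraints and squares within this degree, so $\pE$ preserves them. Let
\[
\Gamma_{jj'}=\sum_eQ_e(s_{j,e}-s_{j,e^-})(s_{j',e}-s_{j',e^-}).
\]

\begin{algorithm}[ht]
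\caption{\tt Coarse-Estimate}\label{alg:coarse}
\begin{algorithmic}[1]
\STATE Find $\pE$ satisfying (C1)--(C3), with $\pE\Gamma\preceq(C_1/N)I$ and $\sum_{j,j'}\pE\Gamma_{jj'}\le C_1\eps$.
\STATE For each cell $k$, let $r_k$ be a median of the distribution $\theta\mapsto\pE y_{k,\theta}$.
\STATE Return the net $R$ with table $r$.
\end{algorithmic}
\end{algorithm}

Step 1 is a semidefinite program of polynomial size. Its variables are bounded and our derivations have polynomially bounded coefficients, so an approximate solution suffices.

\paragraph{Analysis.}
We need the following properties of the good samples.

\begin{lemma}\label{lem:good}
With probability $1-\tau/10$ there is a set $\cG$ of $(1-O(\eps))N$ uncorrupted indices such that
\begin{itemize}
\item[(i)] $\frac1N\sum_{j\in\cG}\chi_c(x^j)\le(1+\eta)P_c$ for all $c$, and this sum is $0$ if $P_c<\eps/n$;
\item[(ii)] every linear statistic $A$ with $\E_PA=0$ has $\frac1N\sum_{j\in\cG}A(x^j)^2\lesssim\E_PA^2$ and $\big(\frac1N\sum_{j\in\cG}A(x^j)\big)^2\lesssim\eps\,\E_PA^2$.
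\end{itemize}
\end{lemma}

Define the polynomials
\[
T_c=\frac1N\sum_{j\in\cG}w_j\chi_c(x^j),\qquad s_c=\sum_{j\in\cG}s_{j,c},\qquad t_c=T_c/P_c,\qquad Z_c=t_c^2s_c .
\]
They satisfy $T_c=s_cQ_c=t_cP_c$ and $0\le s_c,t_c\le1+\eta$. Thus $Z_c$ is close to $1$ when the retained good samples account for most of both $P_c$ and $Q_c$. The next lemma shows that the proposed table is accurate on such cells.

\begin{lemma}\label{lem:energy}
Step 1 is feasible. With $\cD_e=Q_e(s_e-s_{e^-})^2+P_e(t_e-t_{e^-})^2$, every solution has $\sum_e\pE\cD_e\lesssim\eps$ and
\begin{equation}\label{eq:table}
\sum_kP_k\sum_\theta\pE[Z_ky_{k,\theta}]\,H^2(p_k,\theta)\lesssim\eps .
\end{equation}
\end{lemma}

Call a cell $k$ \emph{reliable} if $\pE[Z_ky]\ge2^{-a-3}$ whenever $y$ is a sum of distinct $y_{k,\theta}$ with $\pE y\ge1/2$.

\begin{lemma}\label{lem:reliable}
A sample from $P$ hits the set of unreliable cells with probability $O(\eps)$.
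\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Since $r_k$ is a median, the values $\theta$ with $H^2(p_k,\theta)\ge H^2(p_k,r_k)$ have total mass at least $1/2$. By~\eqref{eq:table}, the sum of $P_kH^2(p_k,r_k)$ over reliable cells is $O(\eps)$. Now apply~\eqref{eq:hel} and Lemma~\ref{lem:reliable}.
\end{proof}

\subsection{Algorithm {\tt Refine}}

In this subsection $\E=\E_R$, and $g^*$ is given by Lemma~\ref{lem:conv}. By Lemma~\ref{lem:tails} with $q=\lceil5\lambda\rceil$, there is $\kappa=O(\lambda^a)$, with $\kappa\ge\lambda$, such that every $A$ in that lemma has
\begin{equation}\label{eq:kappa}
\E(A-\kappa)_+^2\le\kappa^2\,\E(A/\kappa)^q\le\kappa^2e^{-q}\le\eps^4 .
\end{equation}
Let $L$ be a large constant multiple of $\kappa+\sqrt{\lambda/\alpha}$. For Euclidean vectors with $|u_0|\le4L$ and $|u_k|\le1$, put $v_k=|u_k|^2r_k(1-r_k)$. Let $\Vc$ and $\Vo$ be the sums of $v_k\chi_k$ over the core cells and over the other cells. Define
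\[
M=\sum_ku_kf_k,\qquad Y=|u_0+M|^2+\frac2\alpha-\Vo .
\]
Then $M$ is a martingale with total conditional variance $V=\Vc+\Vo$.

Let $\hE$ be the average over $\poly(n,1/\eps,\log(1/\tau))$ samples that we draw from $R$. For $g=\sum_k\gamma_kf_k$ with $|\gamma_k|\le1$, consider the functions $g^2$, $(1+g)Y$ and $(\Vc-\kappa)_+^2$. They are bounded, and Lipschitz in $\gamma$ and in the Gram matrix of the $u$'s, with polynomial constants. By Hoeffding's inequality and a covering argument, with probability $1-\tau/10$ the average $\hE$ is within $\eps^4$ of $\E$ on all of them. We call $Y$ a \emph{test} if
\[
\sum_{k\text{ outside the core}}v_k\le2/\alpha\qquad\text{and}\qquad\hE(\Vc-\kappa)_+^2\le2\eps^4 .
\]
These conditions define a compact convex set of Gram matrices, and $Y$ is affine in the Gram matrix. For a large constant $C_2$, call $w\in[0,1]^N$ \emph{admissible} if $\sum_jw_j\ge(1-C_2\eps)N$, and write $w[Y]=\frac1N\sum_jw_jY(x^j)$.

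\begin{algorithm}[ht]
\caption{\tt Refine}\label{alg:refine}
\begin{algorithmic}[1]
\STATE Over admissible $w$, and over $g=\sum_k\gamma_kf_k$ with $|\gamma_k|\le1$ and $\hE g^2\le C_2\eps$, minimize to within $\eps$
\[
\max_{\text{tests }Y}\ \big\{w[Y]-\hE[(1+g)Y]\big\}.
\]
\STATE Return the net $Q$ with table $q_k=r_k+\gamma_kr_k(1-r_k)$.
\end{algorithmic}
\end{algorithm}

Step 1 is a bi-affine saddle-point problem over explicit bounded convex sets, so the ellipsoid method solves it in polynomial time.

\paragraph{Analysis.}
We first show that tests have light tails, and hence that the samples estimate their means after trimming.

\begin{lemma}\label{lem:testtail}
For every test, $\Xi=(M^*-L)_+$ satisfies $\E\,\Xi^4\lesssim\eps^2L^4$.
\end{lemma}

\begin{lemma}\label{lem:trim}
With probability $1-\tau/10$, every test $Y$ has
$\min_{w\text{ admissible}}w[Y]=\E[(1+g^*)Y]\pm O(\eps L^2)$.
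\end{lemma}

Next we show that there are enough tests to detect any error in $L^1$.

\begin{lemma}\label{lem:detect}
Let $h=\sum_k\beta_kf_k$ with $\E h^2\lesssim\eps$. If $\E[hY]\le O(\eps L^2)$ for every test $Y$, then $\E|h|\lesssim\eps L$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
By Lemma~\ref{lem:trim} and the minimax theorem, a single admissible $w$ satisfies $w[Y]\le\E[(1+g^*)Y]+O(\eps L^2)$ for all tests. So the optimum in Step 1 is at most $O(\eps L^2)$. For the solution $(w,g)$ that we find, Lemma~\ref{lem:trim} then gives, for every test,
\[
\E[(1+g^*)Y]-O(\eps L^2)\le w[Y]\le\E[(1+g)Y]+O(\eps L^2).
\]
Lemma~\ref{lem:detect} yields $\E|g^*-g|\lesssim\eps L$. By Lemmas~\ref{lem:lin} and~\ref{lem:conv},
\[
\|P-Q\|_1\le\|P-(1+g^*)R\|_1+\E|g^*-g|+\|(1+g)R-Q\|_1\lesssim\eps L.\qedhere
\]
\end{proof}

\section{Statistical Query Lower Bound}\label{sec:sq}

As in~\cite{DKS17,DKS22,ADKL25}, we match low-order marginals on a small instance and hide it in a large one. Our small instance is a critical branching process whose degrees form a tower of exponentials.

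\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Put $t=8DK$. For a large integer $b$, let $b_D=b$, $b_{j-1}=2^{b_j}$ and $s=b_1\cdots b_D$. In the \emph{small tree}, each node at level $j-1$ has $b_j$ children, for $1\le j\le D$. Each node at level $D$ has one child, its \emph{label}. Define a net $P_{\mu,\beta}$, for $(\mu,\beta)\in[0,1]^{D+1}$, as follows. The root is $1$. A node at level $j$ is $1$ with probability $\mu_j$ if its parent is $1$, and is $0$ otherwise. A label is $1$ with probability $(1+\beta)/2$ if its parent is $1$, and is uniform otherwise. Write $P_\beta$ for the case $\mu_j=1/b_j$. The support $\Omega$ of $P_0$ contains the supports of all these nets.

For $j<D$ we have $b_1\cdots b_j\log_2b_j\le s$. So for $\beta\le1/2$, every point of $\Omega$ has $P_\beta$-probability at least
\[
\eps:=2^{-s(D+1+\log_2b)}.
\]
Since $\log_2(1/\eps)\ge b_1$, we have $\log_2b\le\log_2^{(D+1)}(1/\eps)$. Hence $s=\Omega_D(\log(1/\eps)/\log^{(D+1)}(1/\eps))$. The number of ones at level $D$ has mean $1$ and variance at most $D$, so it is positive with probability at least $1/(D+1)$. The label of the first such node shows that $\dtv(P_\beta,P_0)\ge\beta/(2D+2)$.

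Let $\phi$ be a sum of functions of at most $t$ coordinates each, with $|\phi|\le1$ on $\Omega$. Then $\E_{P_{\mu,\beta}}\phi-\E_{P_{\mu,0}}\phi$ is a polynomial of degree at most $t$ in each parameter. It is bounded by $2$ on $[0,1]^{D+1}$, and vanishes when any parameter is $0$. Markov's inequality for the derivative of a polynomial, applied to each parameter in turn, gives
\[
|\E_{P_\beta}\phi-\E_{P_0}\phi|\le2(2t^2)^{D+1}\beta/s .
\]
Fix $\beta=\eps s/(2(2t^2)^{D+1})\le1/2$. By the Hahn--Banach theorem, there is a signed measure $\sigma$ on $\Omega$ with $\|\sigma\|_1\le\eps$ that has the same $t$-wise marginals as $P_\beta-P_0$. Then $\nu=P_\beta-\sigma$ is a probability distribution within $\eps$ of $P_\beta$, and it has the $t$-wise marginals of $P_0$.

Let $G$ be the analogous tree in which the nodes at levels $0,\dots,D-1$ have $B$ children, where $B\to\infty$ and $d=\Theta(B^D)$. Let $Q_0$ be the net on $G$ with $\mu_j=1/b_j$ and uniform labels. For a rooted copy $S$ of the small tree in $G$, let $Q_S$ be the same net with bias $\beta$ on the labels in $S$. Put $\ell_S(x)=\nu(x_S)/P_0(x_S)$. Then $\ell_SQ_0$ is within $\eps$ of $Q_S$. Under $Q_0$, the vectors $x_S$ and $x_{S'}$ are independent given $x_{S\cap S'}$. So $\ell_S-1$ and $\ell_{S'}-1$ are orthogonal in $L^2(Q_0)$ when $|S\cap S'|\le t$. Each has squared norm at most $1/\eps$.

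A random copy meets a fixed copy in more than $t$ nodes with probability $O_{b,D,t}(B^{-t/2})$, because the two must then agree on at least $t/2$ choices of a child. Greedy selection gives $\Omega(d^{4K})$ copies with pairwise intersections of size at most $t$. Answer all queries according to $Q_0$. By Bessel's inequality, each answer is invalid for at most $d^{2K}/\eps$ of the distributions $\ell_SQ_0$. Hence all $d^K$ answers are valid for a $1-o(1)$ fraction of the copies. It follows that on $Q_0$ or on some $Q_S$, with probability $1/2-o(1)$, the error is at least $\beta/(4D+4)=\Omega_{D,K}(\eps s)$.
\end{proof}

\section{Conclusions and Future Directions}\label{sec:concl}

For graphs of bounded treewidth, and for graphs of bounded depth and in-degree, nearly-linear error needs no assumption on the parameters. The main open problem is Question~\ref{q} for arbitrary graphs, where we do not know how to obtain even dimension-independent error in polynomial time. We also do not know the best exponent of the logarithm in case (A), or whether the time $d^{O(t)}$ for treewidth $t$ can be replaced by $2^{O(t)}\poly(d)$. Finally, our algorithms solve large semidefinite programs, and practical versions remain to be found.

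\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}

In this appendix $\E=\E_R$.

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
\emph{Case (W).} For a constant $\theta>0$, let $\widetilde R$ be the law on the core proportional to $e^{\theta A}R$. It is again a Markov chain, because $A$ is a sum of functions of the cells. Let $K$ be its Kullback--Leibler divergence from $R$. Put $\psi(c)=\widetilde R_c/R_c$, and let $\psi^*$ be the maximum of $\psi$ over the cells and entries of the chain. Note that $\psi=1$ at the first cell and at the dummy cell. For $z=\psi$, the means~\eqref{eq:drift} vanish. So the two sums in~\eqref{eq:lz} are martingales, one in forward time and one in reversed time.

For either sign we have
\[
\sum_eR_e\Big(\psi(e)\ln\frac{\psi(e)}{\psi(e^\pm)}-\psi(e)+\psi(e^\pm)\Big)
=\sum_e\widetilde R_e\ln\psi(e)-\sum_k\widetilde R_k\ln\psi(k)=K,
\]
where the last step is the chain rule. Let $S_\pm^2=\sum_j(\psi(e_j)-\psi(e_j^\pm))^2$. The inequality $u\ln(u/v)-u+v\ge(u-v)^2/(2\max\{u,v\})$ gives $\E[S_\pm^2/\psi^*]\le2K$. Every value of $\psi$ along the chain is $1$ plus a difference of two partial sums as in~\eqref{eq:lz}. By Fact~\ref{fact:mart}(i) and Cauchy--Schwarz,
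\[
\E\psi^*\lesssim1+\E S_-+\E S_+\lesssim1+\sqrt{K\,\E\psi^*}.
\]
Hence $\E\psi^*\le C_0(1+K)$ for an absolute constant $C_0$. Also $\E_{\widetilde R}A=\sum_{i\in U}\E[z_i\psi(k_i)]\le\E\psi^*$. With $\theta=1/C_0$ we obtain
\[
\ln\E e^{\theta A}=\theta\,\E_{\widetilde R}A-K\le1 .
\]
This implies $\|A\|_q\lesssim q$.

\emph{Case (A).} Let $S_i$ be the set of ancestors of $i$, and $A_i=\E[z_i\mid x_{S_i}]$. If $S$ and $W$ are closed under taking parents, the product formula for $R$ shows that $x_S$ and $x_W$ are independent given $x_{S\cap W}$. Let $W$ be a union of fewer than $q$ of the sets $S_i$. Then
\[
\E[A\mid x_W]=\sum_{I\subseteq W,\ |I|\le a}\E\Big[\sum_{i\in U:\,S_i\cap W=I}z_i\ \Big|\ x_I\Big]\le\sum_{j\le a}\binom{aq}{j}\le(eq)^a .
\]
Expand $A^{q-1}$ into products of the $A_i$, and condition each product on the corresponding $x_W$. This gives
\begin{equation}\label{eq:rec}
\E A^q\le(eq)^a\,\E A^{q-1},
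\end{equation}
and so $\|A\|_q\le(eq)^a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Let $z_i$ indicate that $i$ is the last node with $k_i\in D$. Put $A_i=\E[z_i\mid k_i]$ and $A=\sum_{i\in U}A_i$. Then $A$ has the required form and mean. In case (A), use~\eqref{eq:rec} with $q=2$. In case (W), the Markov property gives $A_j=\E[z_j\mid x_{<j}]$, so $\E[\sum_{j\ge i}A_j\mid x_{<i}]\le1$. Therefore $\E A^2\le2\,\E\sum_iA_i\sum_{j\ge i}A_j\le2\,\E A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $Q'$ have the table $q'_k=r_k+\gamma_kr_k(1-r_k)$. By the definition of $\rho$,
\[
\E g^2+\sum_kR_k|q_k-q_k'|\le\delta .
\]
Let $g_i$ be the partial sums of $g$ and $\Delta_i$ their increments, so $|\Delta_i|\le1$. The likelihood ratio of $Q'$ to $R$ on $x_{\le i}$ is $\ell_i=\prod_{j\le i}(1+\Delta_j)$. Let $\zeta$ be the first $i$ with $\ell_i>2$, or $d$ if there is none, and let $\cE=\{\ell_\zeta>2\}$. Then $\E(\ell_\zeta-1)^2\le4\delta$. So $R(\cE)\le4\delta$ and, since $\ell_\zeta\le4$, also $Q'(\cE)\le16\delta$. Coupling $Q$ and $Q'$ node by node gives
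\[
\dtv(Q,Q')\le Q'(\cE)+\E\sum_{i\le\zeta}\ell_{i-1}|q_{k_i}-q'_{k_i}|\le18\delta .
\]
Next, $\E|\ell_d-\ell_\zeta|\le2Q'(\cE)$ and $\E|g-g_\zeta|\le\sqrt{R(\cE)\,\E g^2}\le2\delta$. Finally, $\ell_\zeta-1-g_\zeta=\sum_{i\le\zeta}(\ell_{i-1}-1)\Delta_i$. By Fact~\ref{fact:mart}(i), Cauchy--Schwarz and Doob's inequality, its $L^1$ norm is $O(\|\ell_\zeta-1\|_2\|g\|_2)=O(\delta)$. Adding these bounds gives $\|Q-(1+g)R\|_1\lesssim\delta$.

Pointwise, $(\sqrt Q-\sqrt R)^2\le2|Q-(1+g)_+R|+2g^2R$, so also $H^2(Q,R)\lesssim\delta$. To prove~\eqref{eq:hel}, let $R'$ use the table $p$ on $D$ and $r$ elsewhere. The bound just shown, with $P$ as the reference net, gives $H^2(P,R')\lesssim\sum_{k\notin D}P_kH^2(p_k,r_k)$. Also $H^2(R',R)\le R'(\text{hit }D)\lesssim P(\text{hit }D)+H^2(P,R')$. Conclude by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
The first claim follows from $|\sqrt{R_k}-\sqrt{P_k}|\le\sqrt{2\delta}$. Let $\ell_i=P(x_{\le i})/R(x_{\le i})$, and let $\cE$ be the event that $P(x_{\le i})<R(x_{\le i})/4$ for some $i$. Then $P(\cE)\le R(\cE)/4$. Moreover $\E[\sqrt{\ell_i}\mid x_{<i}]=\sqrt{\ell_{i-1}}\,(1-H^2(p_{k_i},r_{k_i}))$, so $H^2(P,R)=\E\sum_i\sqrt{\ell_{i-1}}\,H^2(p_{k_i},r_{k_i})$. Therefore, on any graph,
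\begin{equation}\label{eq:stop}
R(\cE)\le8\delta,\qquad \E\Big[1_{\cE^c}\sum_iH^2(p_{k_i},r_{k_i})\Big]\le2\delta .
\end{equation}
Let $D=\{k:\E[\chi_k1_\cE]>R_k/2\}$. Then $\sum_{k\notin D}R_kH^2(p_k,r_k)\le4\delta$. The set $D$ lies in the core, because $8\delta<\alpha/4$. For $A$ from Lemma~\ref{lem:hit},
\[
\tfrac12\E A\le\E[A1_\cE]\lesssim\sqrt{R(\cE)\,\E A}.
\]
So $R(\text{hit }D)\lesssim\delta$, and hence $P(\text{hit }D)\lesssim\delta$. Replacing $p$ by $r$ on $D$ therefore moves $P$ by $O(\delta)$. Apply Lemma~\ref{lem:lin} to the resulting net.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:alg}}

\subsection{The Coarse Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We use~\cite[Theorem 1.4]{DKP20}. Take $N=\Omega((n'\log n'+\log(1/\tau))/\eps')$ samples from a distribution on $\mathbb R^{n'}$ with mean zero and identity covariance, where $\eps'$ is small. Then, with probability $1-\tau/20$, some set of at least $(1-\eps')N$ samples has the following property: each subset of relative size at least $1-2\eps'$ has mean of norm $O(\sqrt{\eps'})$ and second-moment matrix of norm $O(1)$.

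Apply this to an orthonormal basis in $L^2(P)$ of the mean-zero linear statistics, with $n'\le2n$ and $\eps'$ a large multiple of $\eps$. Remove the samples that were corrupted, and those that visit an entry with $P_e<\eps/n$. Such entries have total probability at most $2\eps$. By Chernoff bounds, with probability $1-\tau/20$ they are visited by at most $4\eps N$ clean samples, and every other entry is visited by at most $(1+\eta)P_eN$. The bounds for cells follow by adding two entries.
\end{proof}

By Lemma~\ref{lem:good}(ii) and Cauchy--Schwarz, for real $w\in[0,1]^N$ with $\sum_j(1-w_j)\lesssim\eps N$ and any linear statistic $A$,
\begin{equation}\label{eq:res}
\Big|\frac1N\sum_{j\in\cG}w_jA(x^j)-\E_PA\Big|\lesssim\sqrt{\eps\,\E_PA^2}.
\end{equation}
Call a cell \emph{full} if $\pE t_k\ge1-\eta$. Apply~\eqref{eq:res} to $A=\chi_k$, first with the weights $\pE w_j$ and then with unit weights. Since $\alpha\ge C\eps$, every cell outside the core is full and has $P_k\le2\E_\nu\chi_k\le3P_k$.

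\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $\varphi(x)$ be the vector with coordinates $(\chi_e-p_e\chi_{e^-})/\sqrt{P_e}$. Under $P$ it has mean zero and covariance at most $I$: coordinates from different cells are orthogonal, and the block of each cell is a projection. By Lemma~\ref{lem:good}(ii), the Gram matrix $\Gamma^*$ of the vectors $\varphi(x^j)/N$, $j\in\cG$, has norm $O(1/N)$, and its entries sum to $O(\eps)$.

For feasibility, let $w$ be the indicator of $\cG$, and put $q=p$, $Q_k=P_k$ and $s_{j,c}=w_j\chi_c(x^j)/(NP_c)$. This point satisfies (C1)--(C3), and its matrix $\Gamma$ is $\Gamma^*$ padded with zeros.

Now take any solution. The sum $\sum_eQ_e(s_e-s_{e^-})^2$ is the quadratic form of $\Gamma$ at the indicator vector of $\cG$. That vector is the all-ones vector minus a vector of squared norm $O(\eps N)$. Since $\pE\Gamma\succeq0$, the conditions in Step 1 bound the pseudo-expectation of the sum by $O(\eps)$. Similarly, $\sum_eP_e(t_e-t_{e^-})^2$ is the quadratic form of $\Gamma^*$ at $(w_j)_{j\in\cG}$. It is at most $O(\eps)+O(1/N)\sum_j(1-w_j)^2=O(\eps)$. This proves $\sum_e\pE\cD_e\lesssim\eps$.

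For an entry $e$ of a cell $k$ with $P_k>0$, we have
\[
T_k(p_e-q_e)=Q_e(s_e-s_k)-P_e(t_e-t_k).
\]
Square this and multiply by $s_k/P_k$. Since $s_kQ_e=q_et_kP_k$, we get
\[
P_kZ_k(p_e-q_e)^2\le2t_kq_e\,Q_e(s_e-s_k)^2+2s_kp_e\,P_e(t_e-t_k)^2\le3(p_e+q_e)\cD_e .
\]
Multiplying by $y_{k,\theta}$ turns $q_e$ into a number $\theta_e\in\{\theta,1-\theta\}$. As $(\sqrt{p_e}-\sqrt{\theta_e})^2\le(p_e-\theta_e)^2/(p_e+\theta_e)$, we obtain $P_kZ_ky_{k,\theta}(\sqrt{p_e}-\sqrt{\theta_e})^2\le3y_{k,\theta}\cD_e$. Summing over $\theta$ and $e$ gives~\eqref{eq:table}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reliable}]
Only cells with $P_k>0$ matter. We have $t_k^3\ge1-3(1+\eta-t_k)$ and $1+\eta-t_k\ge0$. So for a full cell, and a polynomial $y$ with $y^2=y$,
\begin{equation}\label{eq:full}
\pE[t_k^3y]\ge\pE y-6\eta .
\end{equation}
Outside the core, $Q_k\le3P_k$ gives $s_k\ge t_k/3$, so all these cells are reliable. It remains to treat the core.

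\emph{Case (W).} At the dummy cell set $P=Q=1$ and $s=t=T=\frac1N\sum_{j\in\cG}w_j$. These are also the values at the first cell. Each of $P,Q,T$ is a flow: its value at a cell is the sum of its values on the entering entries, and also on the leaving entries, whenever there are any. Therefore
\[
\sum_eQ_e(s_e-s_{e^\pm})^2=\sum_eQ_es_e^2-\sum_kQ_ks_k^2
\]
has the same value for both signs, where $e$ and $k$ range over the core. The same holds for $P$ and $t$. Let $\cD_e^-=\cD_e$, and define $\cD_e^+$ with $e^+$ in place of $e^-$. Then $\sum_e\pE\cD_e^\pm\lesssim\eps$.

Fix a sign and a cell $k$, and let $e$ range over the entries with $e^\pm=k$. We have the identities
\begin{align*}
Z_e-Z_k&=t_e^2(s_e-s_k)+s_k(t_e+t_k)(t_e-t_k),\\
\sum_eP_e(Z_e-Z_k)&=\sum_e\Big(T_e(t_e-t_k)(s_e-s_k)+s_kP_e(t_e-t_k)^2+t_kQ_e(s_e-s_k)^2\Big).
\end{align*}
For the second, write the left side as $\sum_eT_e(t_es_e-t_ks_k)$, and use $\sum_eT_e(t_e-t_k)=\sum_eP_e(t_e-t_k)^2$ and its analogue for $s$ and $Q$. Recall that $T_e=P_et_e=Q_es_e$ and that $s,t$ are bounded. For $z(c)=\pE Z_c$, the identities and $(\pE X)^2\le\pE X^2$ give
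\[
\sum_eP_e(z(e)-z(k))^2+\Big|\sum_eP_e(z(e)-z(k))\Big|\lesssim\sum_e\pE\cD_e^\pm .
\]
Now use~\eqref{eq:lz} under $P$, and subtract from each term its conditional mean~\eqref{eq:drift}. This leaves a forward and a backward martingale, each with second moment $O(\eps)$. The subtracted means have total expected absolute value $O(\eps)$. Also $z(k_1)=\pE T_{k_1}^3\ge1-3\pE[1-T_{k_1}]=1-O(\eps)$. By the inequalities of Doob and Markov, with probability $1-O(\eps)$ all visited core cells have $z(k)\ge0.8$. Such a cell is reliable, since $Z_k\le1.04$ implies $\pE[Z_ky]\ge0.8-1.04\,\pE[1-y]>1/4$.

\emph{Case (A).} Let $D$ be the set of core cells that are not full, and let $\pi=P(\text{hit }D)$. Apply~\eqref{eq:res} with the weights $\pE w_j$ to the statistic $A$ that Lemma~\ref{lem:hit} gives for $P$ and $D$. We get $\eta\pi\lesssim\sqrt{\eps\pi}$, so $\pi\lesssim\eps$.

Let $J_e$ be the sum of those $y_{e^-,\theta}$ for which $\theta_e>2p_e$. For a core cell $k$, let $I_k=\prod(1-J_e)$, over the entries that $k$ prescribes. Then $I_kQ_k\le2^aP_kI_k$, and multiplying by $s_k$ gives $I_ks_k\ge2^{-a}I_kt_k$. By~\eqref{eq:full}, for a full cell $k$ and a sum $y$ of distinct $y_{k,\theta}$,
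\begin{equation}\label{eq:anc}
\pE[Z_ky]\ge\pE[Z_kI_ky]\ge2^{-a}\big(\pE[I_ky]-6\eta\big).
\end{equation}
Call a core entry $e$ \emph{suspect} if $e^-$ is full and $\pE[I_{e^-}J_e]>7\eta$. If $\theta_e>2p_e$, then $H^2(p_{e^-},\theta)\ge p_e/12$. So~\eqref{eq:table} and~\eqref{eq:anc} show that the sum of $P_e$ over suspect entries is $O(\eps)$.

Thus, with probability $1-O(\eps)$, a sample visits only full cells and no suspect entry. Let $k$ be a core cell of such a sample. Consider the first prescribed entry $e$ with $J_e=1$, if there is one; it has $I_{e^-}=1$. Hence $1-I_k\le\sum_eI_{e^-}J_e$, over the prescribed entries. This inequality involves at most $a$ Boolean polynomials $J_e$, so $\pE$ preserves it. We get $\pE I_k\ge1-7a\eta$, and~\eqref{eq:anc} shows that $k$ is reliable.
\end{proof}

\subsection{The Refinement}

Here $\E=\E_R$.

\begin{proof}[Proof of Lemma~\ref{lem:testtail}]
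The increments of $M$ have norm at most $1$. Write $M=M'+M''$, where $M'$ keeps step $i$ if $\sum_{j\le i}v_{k_j}\le\kappa+2/\alpha+1$. This condition depends only on $x_{<i}$, so both parts are martingales. With $q=\lceil2\lambda\rceil$, Fact~\ref{fact:mart}(ii) and the choice of $L$ give $\|(M')^*\|_q\le L/e$. Hence $\E((M')^*-L)_+^4\le L^4e^{-q}\le\eps^2L^4$.

Since $\Vo\le2/\alpha$ and $v_k\le1$, the total conditional variance $V''$ of $M''$ is at most $(\Vc-\kappa)_+$. So $\E(V'')^2\le3\eps^4$. The fourth powers of the increments of $M''$ have expected sum at most $\E V''$. Fact~\ref{fact:mart}(ii) with $q=4$ now gives $\E((M'')^*)^4\lesssim\E(V'')^2+\E V''\lesssim\eps^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Let $W$ be the average of $J=O(\lambda)$ independent squared standard Gaussians, with $J$ so large that $\Pr[W\ge1/2]\ge1/2$, $\Pr[W>2]\le\eps$ and $\E(W-2)_+\le\eps$. Consider the sets $\{x:\sum_{l\le J}A_l(x)^2>s\}$, where the $A_l$ are linear statistics. Each is defined by one inequality of degree two in $O(nJ)$ parameters, so this class has VC dimension $O(nJ)$~\cite{GJ95}. By the VC inequality, with probability $1-\tau/10$ the measures $\nu$ and $P$ differ by at most $2\eps$ on all these sets. This event does not involve $R$.

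Write a test as $Y=Y_0+Y_1$, with $Y_0=|u_0+M|^2$. The term $Y_1$ is a linear statistic with values in $[0,L^2]$, so its level sets are in our class. With Lemma~\ref{lem:conv}, this shows that every admissible $w$ has $w[Y_1]=\E[(1+g^*)Y_1]\pm O(\eps L^2)$.

Put $\Lambda=50L^2$. Since $Y_0\le(5L+\Xi)^2\le\Lambda+2\Xi^2$, Lemma~\ref{lem:testtail} gives $R(Y_0>\Lambda)\lesssim\eps^2$ and $\|(Y_0-\Lambda)_+\|_2\lesssim\eps L^2$. By Lemma~\ref{lem:conv} and Cauchy--Schwarz,
\[
P(Y_0>\Lambda)\lesssim\eps,\qquad\E_P\min\{Y_0,4\Lambda\}=\E[(1+g^*)Y_0]\pm O(\eps L^2).
\]
We transfer these bounds to $\nu$. For independent standard Gaussian vectors $\xi_l$ and each fixed $x$, the variable $J^{-1}\sum_l\langle\xi_l,u_0+M(x)\rangle^2$ has the law of $WY_0(x)$. Averaging over the $\xi_l$, we see that the distribution functions of $WY_0$ under $\nu$ and $P$ differ by at most $2\eps$. In particular,
\[
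\nu(Y_0>4\Lambda)\le2\Pr\nolimits_\nu[WY_0>2\Lambda]\le2\big(2\eps+P(Y_0>\Lambda)+\eps\big)\lesssim\eps .
\]
Let $\phi(y)=\E_W\min\{Wy,8\Lambda\}$. Then $|\E_\nu\phi(Y_0)-\E_P\phi(Y_0)|\le16\eps\Lambda$, and $|\phi(y)-y|\le4\eps\Lambda$ for $0\le y\le4\Lambda$. Combining these bounds,
\[
\E_\nu\min\{Y_0,4\Lambda\}=\E[(1+g^*)Y_0]\pm O(\eps L^2).
\]
The indicator of $\{j:Y_0(x^j)\le4\Lambda\}$ is admissible, and for it $w[Y_0]$ is at most the left side. For every admissible $w$, the value $w[Y_0]$ is at least the left side minus $4C_2\eps\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
Let $S^2=\sum_k\beta_k^2f_k^2$ and $\mu=\E S/2$. By Fact~\ref{fact:mart}(i), $\E|h|\lesssim\mu$. Choose the scalars
\[
u_0=4L,\qquad u_k=\frac{\beta_k\,\E[f_k^2/S]}{2\,\E f_k^2}.
\]
We first check that they define a test. Since $|\beta_kf_k|\le S$ and $\E|f_k|=2\E f_k^2$, we have $|u_k|\le1$. Let $z_i=\beta_{k_i}^2f_{k_i}^2/S^2$, so that $\sum_iz_i\le1$. By Cauchy--Schwarz, $v_k\le\E[z_i\mid k_i=k]$ for each cell $k$ of node $i$ with $R_k>0$. Hence $\sum_kR_kv_k\le1$. As $R_k\ge\alpha/2$ outside the core, the first condition on tests holds. The second follows from~\eqref{eq:kappa}.

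Now write
\[
Y=16L^2+2/\alpha+8LM+(M^2-V)+\Vc ,
\]
and recall that $\E h=0$. Put $c_k=\beta_ku_kr_k(1-r_k)\ge0$. Then $\E[hM]=\E\sum_ic_{k_i}=\mu$.

Since $f_k^2-r_k(1-r_k)\chi_k=(1-2r_k)f_k$, the function $M^2-V$ is a martingale with increments $(2M_{i-1}+u_{k_i}(1-2r_{k_i}))u_{k_i}f_{k_i}$. Let $V_h$ be the total conditional variance of $h$, so that $\sum_ic_{k_i}\le\sqrt{VV_h}$. Then
\[
|\E[h(M^2-V)]|\le\E\Big[(2M^*+1)\sum_ic_{k_i}\Big]\le(2L+1)\mu+2\,\E\big[\Xi\sqrt{VV_h}\big].
\]
By H\"older's inequality, the last expectation is at most $\|\Xi\|_4\|V\|_2^{1/2}\|h\|_2\lesssim\sqrt\eps L\cdot L\cdot\sqrt\eps$.

Finally, $|\E[h\Vc]|\le\kappa\,\E|h|+\|h\|_2\|(\Vc-\kappa)_+\|_2\le L\mu+O(\eps)$, because $L$ is at least a large multiple of $\kappa$. Altogether $\E[hY]\ge4L\mu-O(\eps L^2)$. The hypothesis now gives $\mu\lesssim\eps L$.
\end{proof}

\subsection{Restoring the Graph}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
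We may assume that $\delta$ is small. Mix $Q$ with the uniform distribution, with weight $\delta$, and round the table of $P$ to a grid $\Theta$ of spacing $1/\lceil d/\delta\rceil$. This changes $\delta$ by a constant factor. View $Q$ as a net on the complete acyclic graph, whose cells are the prefixes, and let $q_i=Q(x_i=1\mid x_{<i})$. Define
\[
\rho_i(x,\theta)=\rho(\theta,q_i),\qquad\xi_i(x,\theta)=|x_i-q_i|\min\Big\{1,\frac{|\theta-q_i|}{q_i(1-q_i)}\Big\}.
\]
Both are nondecreasing in $|\theta-q_i|$. Let $k_i$ denote the cell of node $i$ in $G$. For a net $R$ on $G$, evaluate these functions at $\theta=r_{k_i}$ and put
\[
\Phi(r)=\E_Q\min\Big\{1,\ \sum_i\rho_i+\Big(\sum_i\xi_i^2\Big)^{1/2}\Big\}.
\]

\emph{First, $\dtv(Q,R)\lesssim\Phi(r)$.} Let $D$ be the set of prefixes $x_{<i}$ with $\sum_{j\le i}\rho_j>1$ or $\sum_{j<i}\xi_j^2>1$. Then $Q(\text{hit }D)\le\Phi(r)$. Let $R'$ follow $Q$ on $D$ and $R$ elsewhere. Lemma~\ref{lem:lin}, with reference net $Q$, gives $\|R'-(1+g)Q\|_1\lesssim\Phi(r)$. The squared increments of $g$ sum to at most $\min\{2,\sum_i\xi_i^2\}$, so $\E_Q|g|\lesssim\Phi(r)$ by Fact~\ref{fact:mart}(i). Hence $\dtv(R',Q)\lesssim\Phi(r)$, and then $\dtv(R,R')\le R'(\text{hit }D)\lesssim\Phi(r)$.

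\emph{Second, $\Phi(p)\lesssim\delta\log(1/\delta)$.} Let $\ell_i=P(x_{\le i})/Q(x_{\le i})$. By~\eqref{eq:stop}, the event $\cE=\{\min_i\ell_i<1/4\}$ has $Q(\cE)\lesssim\delta$, and $\E_Q[1_{\cE^c}\sum_i\rho_i]\lesssim\delta$. Outside $\cE$ we have $\xi_i\le4|\ell_i-\ell_{i-1}|$. The martingale $\ell_i-1$ has $L^1(Q)$ norm $O(\delta)$. By Fact~\ref{fact:mart}(i), its square function exceeds $s$ with probability $O(\delta/s)$. Integrating over $s\in[\delta,1]$ proves the claim.

\emph{Third, we minimize $\Phi$ up to a factor $4$.} Draw $O((m\log|\Theta|+\log(1/\tau))/\delta^2)$ points from $Q$. With probability $1-\tau/3$ they estimate $\Phi$ to within $\delta$ on all grid tables. Consider the following convex program. For each cell $k$ of $G$ it has a distribution $y_k$ on $\Theta$. For each point $x$ it has a number $w_x\in[0,1]$ and nonnegative measures $y_{x,i}\le y_{k_i(x)}$, each of mass $w_x$. It minimizes the average over $x$ of
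\[
1-w_x+\sum_i\int\rho_i\,dy_{x,i}+\Big(\sum_i\Big(\int\xi_i\,dy_{x,i}\Big)^2\Big)^{1/2}.
\]
Its value is at most $\Phi(p)+\delta$. Solve it to within $\delta$, and let $r_k$ be a median of $y_k$. If $w_x\ge3/4$, then $y_{x,i}$ puts mass at least $1/4$ on values at least as far from $q_i$ as $r_{k_i}$ is. If $w_x<3/4$, then $x$ costs more than $1/4$. In both cases the integrand of $\Phi(r)$ at $x$ is at most four times the cost of $x$. So $\Phi(r)\le4\Phi(p)+O(\delta)$, and the first two steps finish the proof.
\end{proof}

\end{document}
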